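# Multi-refraction and barrier strategies are optimal for Lévy processes with a log-convex downward tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czarna, Pérez and Yamazaki proved that a two-threshold strategy is optimal for bounded-rate dividends and capital injections when the surplus has no downward jumps. We prove this for every Lévy process whose downward jumps have a log-convex tail. The upward jumps are arbitrary, and the reward may be any continuous, nondecreasing, concave function of the payout rate. We deduce that a barrier strategy solves de Finetti's problem for the same processes, which proves a conjecture of Yuen and Yin. We also prove a partial converse. The main tool is a two-point maximum principle for the derivative of the value function.

## 1. The problem and earlier results

Let $Y$ be a real Lévy process with $Y_0=0$, Gaussian coefficient $\sigma$ and Lévy measure $\Pi$. If $\int(|z|\wedge1)\Pi(dz)<\infty$, we define the drift $c$ by $Y_t=ct+\sigma B_t+\sum_{s\le t}\Delta Y_s$.

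Fix $q>0$, $\rho\in\mathbb R$, a compact interval $U=[\underline u,\bar u]$, and a continuous, nondecreasing, concave function $g:U\to\mathbb R$. A *control* is a $U$-valued process $u$, progressive for the augmented filtration of $Y$. For $x\ge0$ put
$$X_t=x+Y_t-\int_0^tu_s\,ds,\qquad \tau=\inf\{t\ge0:X_t<0\},$$
$$J(x,u)=\mathbb E\Big[\int_0^\tau e^{-qt}g(u_t)\,dt+\rho e^{-q\tau}\Big],\qquad v(x)=\sup_uJ(x,u).$$

In the problem of Czarna, Pérez and Yamazaki [3], dividends are paid at rate $\ell\in[0,\delta_1]$ and capital is injected at rate $r\in[0,\delta_2]$, at unit cost $\beta>1$. This is the case
$$U=[-\delta_2,\delta_1],\qquad g(u)=\min(u,\beta u),\tag{1}$$
because $\ell-\beta r\le g(\ell-r)$, with equality when $\ell r=0$.

Our only hypothesis on $Y$ concerns the downward tail $T(z)=\Pi((-\infty,-z))$, $z>0$.

> **(LC)** Either $T\equiv0$, or $T>0$ and $\log T$ is convex on $(0,\infty)$.

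A completely monotone density is log-convex, and a log-convex density has a log-convex tail. Neither implication reverses. Condition (LC) covers all spectrally positive processes, as well as the Kou, variance gamma, CGMY and stable processes.

To our knowledge, the best earlier results are the following.

* **Two thresholds.** Theorem 5.1 of [3] proves that a two-threshold strategy is optimal in (1) when $T\equiv0$ and $Y_t+\delta_2t$ is not a subordinator. The one-threshold version is in [15].
* **One threshold, downward jumps.** Kyprianou, Loeffen and Pérez [6] treat spectrally negative $Y$ with a completely monotone Lévy density. They remark that their method does not appear to reach the weaker hypotheses known for unrestricted dividends. A terminal value is added in [4], under the same hypothesis.
* **Unrestricted dividends.** For spectrally negative $Y$, Loeffen and Renaud [9] proved that a barrier is optimal under (LC), improving [8] and [7]. Some condition is needed [1].
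* **Unrestricted dividends, two-sided jumps.** Yuen and Yin [17] state barrier optimality when both jump densities are completely monotone. In their closing remark they conjecture it for arbitrary upward jumps and a log-convex downward density. Yin, Yuen and Shen [16] state this under an exponential moment assumption. Both papers use a formula $h(x)/h'(b)$ for the value of a barrier at $b$ that does not account for upward jumps over $b$. We do not use their results.
* **General Lévy processes without ruin.** Noba [10, 11] and Noba, Pérez and Yamazaki [12] treat compulsory bail-out or a convex running cost. In those problems the process is not stopped at ruin.

## 2. New results

Let $\phi:\mathbb R\to U$ be nondecreasing, with left and right limits $\phi_-$ and $\phi_+$. The *$\phi$-strategy* from $x$ is the pair $(X,u)$ satisfying
$$X_t=x+Y_t-\int_0^tu_s\,ds,\qquad \phi_-(X_t)\le u_t\le\phi_+(X_t)\quad\text{for a.e. }t.\tag{2}$$
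Section 3 shows that it exists and is unique for every Lévy process. It also shows that $u_t=\phi(X_t)$ for a.e. $t$, with one exception: a process of bounded variation may rest at a discontinuity of $\phi$, and then $u_t=c$. When $\phi$ is a step function, (2) is a *multi-refraction strategy*.

Define
$$H(p)=\max_{u\in U}\{g(u)-up\},$$
and let $\psi(p)$ be the largest maximizer. The function $H$ is Lipschitz. The function $\psi$ is nonincreasing, and it is left-continuous because limits of maximizers are maximizers.

Replacing $g$ by $g-q\rho$ and $\rho$ by $0$ subtracts $\rho$ from $J$. If $g(\bar u)\le q\rho$, the new reward is nonpositive. The control $u\equiv\bar u$ then maximizes the reward and minimizes $\tau$, so it is optimal. The remaining case is our main result.

**Theorem 1.** *Assume (LC) and $g(\bar u)>q\rho$. Then $v$ is continuous, nondecreasing and concave on $[0,\infty)$, and $\rho\le v\le g(\bar u)/q$. Define the nondecreasing function*
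$$\phi^*(x)=\psi(v'_+(x))\quad(x>0),\qquad \phi^*(x)=\underline u\quad(x\le0).$$
*Let $(X^*,u^*)$ be the $\phi^*$-strategy from any $x\ge0$, and let $\zeta=\inf\{t\ge0:X^*_t\le0\}$.*

*(a) If $v(0)>\rho$, then $u^*$ is optimal.*

*(b) If $v(0)=\rho$, it is optimal to use $u^*$ before $\zeta$ and $\bar u$ afterwards. Under this control ruin occurs exactly at $\zeta$.*

*(c) The control $u^*$ is optimal without modification if $Y$ has unbounded variation, or if $Y$ has bounded variation and $c\notin U$, or if $g\ge q\rho$.*

So in every case an optimal control follows $\phi^*$ until ruin. Computing $\psi$ for piecewise linear $g$ gives the next statement.

**Corollary 2.** *In Theorem 1, let $g$ be piecewise linear, with breakpoints $\underline u=u_0<\dots<u_m=\bar u$ and slopes $k_1>\dots>k_m>0$. Put $b_i=\inf\{x>0:v'_+(x)\le k_i\}$. Then $b_1\le\dots\le b_m<\infty$, and the optimal feedback is*
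$$\phi^*(x)=u_0+\sum_{i=1}^m(u_i-u_{i-1})\mathbf 1_{\{x\ge b_i\}},\qquad x>0.$$
*In particular, in problem (1) it is optimal to inject at rate $\delta_2$ below $b_1$, to do nothing between $b_1$ and $b_2$, and to pay at rate $\delta_1$ above $b_2$.*

The thresholds are finite because $v$ is bounded. The setting of [3] has $T\equiv0$, $m=2$, and either unbounded variation or $c<\underline u$, so it falls under (c). With $m=1$, the corollary also improves the optimality theorem of [6]: complete monotonicity is weakened to (LC), and upward jumps are allowed. Unlike [3] and [6], we give no closed formula for $v$, since their scale functions are not available for two-sided jumps.

Next consider de Finetti's problem. A *dividend strategy* is an adapted, nondecreasing, right-continuous process $L$ with $L_{0-}=0$. Put $X=x+Y-L$ and $\tau=\inf\{t\geq 0:X_t<0\}$. Lump sums may not exceed the surplus: we require $X_t\ge0$ whenever $t\le\tau$ and $\Delta L_t>0$. The payoff is
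$$J^\infty(x,L)=\mathbb E\Big[\int_{[0,\tau]}e^{-qt}dL_t+\rho e^{-q\tau}\Big].$$
The *barrier strategy* at $b\ge0$ is $L^b_t=\sup_{s\le t}(x+Y_s-b)^+$.

**Theorem 3.** *Assume (LC) and $\rho\le0$. There is $b\in[0,\infty)$ such that $L^b$ is optimal for every $x\ge0$. If $\mathbb EY_1^+<\infty$, the value function is finite and concave.*

The case $\rho=0$ proves the conjecture of [17], under a weaker hypothesis than was conjectured.

When $T>0$, condition (LC) says that the hazard rate $-T'/T$ is nonincreasing. The following is a partial converse.

**Theorem 4.** *Let $f$ be a bounded continuous probability density on $[0,\infty)$ with tail $T$, and suppose that $f(z_0)>f(0)T(z_0)$ for some $z_0$. Let $S$ be a compound Poisson process with rate $1$ and jump density $f$, and let $\beta>1$. Then there are $q>0$, $\rho<0$ and $\varepsilon>0$ with the following property. In problem (1) with $Y_t=2\varepsilon t-S_t$ and $\delta_1=\delta_2=\varepsilon$, no nondecreasing $\phi$ gives a strategy that is optimal from every starting point.*

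Thus, among such densities with a monotone hazard rate, (LC) is necessary and sufficient for multi-refraction to be optimal for all parameter values. A decreasing jump density is not enough, as the half-normal law shows.

The two-point argument of Lemma 8 is in the spirit of Korevaar's concavity maximum principle [5]. Hypothesis (LC) is taken from [9], and Lemma 5 is the classical argument for monotone differential inclusions [2].

## 3. Monotone feedback

For a càdlàg function $y$, a *$\phi$-path driven by $y$* is a solution of (2) with $y$ in place of $x+Y$.

**Lemma 5.** *There is exactly one $\phi$-path $(X,u)$ driven by $y$. Suppose that nondecreasing functions $\phi_n:\mathbb R\to U$ converge to $\phi$ on a dense set, and that $y^n\to y$ locally uniformly. Then the corresponding paths satisfy $X^n\to X$ locally uniformly, and for every $t<\infty$,*
$$\limsup_n\int_0^te^{-qs}g(u^n_s)\,ds\le\int_0^te^{-qs}g(u_s)\,ds.\tag{3}$$

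*Proof.* For two solutions, $X-\tilde X$ is Lipschitz and vanishes at $0$. By monotonicity,
$$\tfrac{d}{dt}(X-\tilde X)^2=-2(X-\tilde X)(u-\tilde u)\le0\quad\text{a.e.}$$
This gives uniqueness.

Suppose the paths $(X^n,u^n)$ exist. Every subsequence has a further subsequence along which $u^n$ converges weakly in $L^2_{\rm loc}$ to some $u$. Along it, $X^n\to X:=y-\int_0^\cdot u_s\,ds$ locally uniformly. Comparing with points of the dense set on either side of $X_t$ gives
$$\phi_-(X_t)\le\liminf_n u^n_t\le\limsup_n u^n_t\le\phi_+(X_t)\quad\text{for a.e. }t.$$
By Fatou's lemma the weak limit $u$ obeys the same bounds. So $(X,u)$ is a $\phi$-path, and by uniqueness the whole sequence converges.

For existence, apply this with $y^n=y$ and Lipschitz mollifications $\phi_n$ of $\phi$, whose paths exist by Picard iteration.

Finally, the functional in (3) is concave and norm-continuous on the $U$-valued elements of $L^2[0,t]$. It is therefore weakly upper semicontinuous. ∎

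Take $y=x+Y$. The construction shows that $X$ is adapted and jointly measurable in $(x,\omega)$, so $u$ has a progressive version. By uniqueness, $X_{t+\cdot}$ is the $\phi$-path driven by $X_t+Y_{t+\cdot}-Y_t$. Hence $X$ is Markov.

**Lemma 6.** *Fix a control and a level $b$. If $Y$ has unbounded variation, then $\{t:X_t=b\}$ is a.s. Lebesgue-null. If $Y$ has bounded variation, then a.s. $u_t=c$ for a.e. $t$ in this set.*

*Proof.* With bounded variation, $X'_t=c-u_t$ for a.e. $t$. Also $X'_t=0$ at every non-isolated point of the level set at which the derivative exists.

If $\sigma>0$, use the occupation times formula [13, Ch. IV].

In the remaining case, $\int(|z|\wedge1)\Pi(dz)=\infty$. The jump sums in the Meyer–Tanaka formulas for $(X-b)^+$ and $(b-X)^+$ are finite [13, Ch. IV]. Hence
$$\sum_{s\le t}\mathbf 1_{\{X_{s-}=b\}}(|\Delta X_s|\wedge1)<\infty.$$
This increasing process has bounded jumps, so its compensator $\int_0^t\mathbf 1_{\{X_{s-}=b\}}ds\int(|z|\wedge1)\Pi(dz)$ is finite. The time integral must therefore vanish. ∎

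Since $\phi$ has countably many discontinuities, Lemma 6 justifies the description of the $\phi$-strategy given after (2).

## 4. Concavity for jump diffusions

In Sections 4 and 5 we normalize $\rho=0$ as in Section 2, and we put
$$M=g(\bar u)/q>0,\qquad G=\max_U|g|.$$
In this section only, assume also that $\sigma>0$ and $\lambda=\Pi(\mathbb R)<\infty$.

**Lemma 7.** *There is a continuous function $V:\mathbb R\to[0,M]$ that vanishes on $(-\infty,0]$, is $C^2$ on $[0,\infty)$ with bounded first and second derivatives, and satisfies*
$$\tfrac{\sigma^2}2V''(x)+cV'(x)+H(V'(x))+\int[V(x+z)-V(x)]\Pi(dz)=qV(x),\quad x\ge0.\tag{4}$$
*Moreover $V'(x)\to0$ as $x\to\infty$. For every control and every bounded stopping time $S$,*
$$V(x)=\mathbb E\Big[\int_0^{S\wedge\tau}e^{-qt}\big(g(u_t)+d_t\big)dt+e^{-qS}V(X_S)\mathbf 1_{\{S<\tau\}}\Big],\tag{5}$$
*where $d_t=H(V'(X_t))-g(u_t)+u_tV'(X_t)\ge0$. Identity (5) holds in any filtration in which $Y$ is a Lévy process.*

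*Proof.* Put $r=\lambda+q$ and $F(p)=cp+H(p)$. Then $F(0)=qM$, and $F$ has a Lipschitz constant $K$. For a bounded continuous function $f$ on $[0,\infty)$, consider
$$\tfrac{\sigma^2}2w''+F(w')-rw+f=0,\qquad w(0)=0.\tag{6}$$

*A bounded solution of (6).* Let $w_s$ be the global solution with $w_s'(0)=s$, and put $C=(\|f\|_\infty+qM)/r$. By (6), $w_s$ has no local maximum above $C$ and no local minimum below $-C$. So once it leaves $[-C,C]$, it never returns. The open sets
$$\{s:\sup w_s>C\}\quad\text{and}\quad\{s:\inf w_s<-C\}$$
are therefore disjoint.

Gronwall's inequality gives $|w_s(x)-sx|\le C_1(1+|s|)x^2$ on $[0,1]$. Fixing a small $x$ and letting $s\to\pm\infty$ shows that both sets are nonempty. By connectedness some $s$ lies in neither, and then $|w_s|\le C$.

For this solution $w$, we have $|w''|\le C_2(1+|w'|)$, and every unit interval contains a point where $|w'|\le2C$. By Gronwall's inequality, $w'$ and $w''$ are bounded.

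*Comparison.* Let $w_1,w_2$ be bounded solutions for $f_1,f_2$, and let $\eta>0$. If $w_1(x)-w_2(x)-\eta x$ has a positive supremum, it is attained at some $x_0>0$. Subtracting the equations there gives
$$r(w_1-w_2)(x_0)\le\|f_1-f_2\|_\infty+K\eta.$$
Letting $\eta\downarrow0$ and exchanging the indices yields $\|w_1-w_2\|_\infty\le\|f_1-f_2\|_\infty/r$.

*Fixed point.* Map a bounded continuous $V$ vanishing on $(-\infty,0]$ to the bounded solution of (6) with $f(x)=\int V(x+z)\Pi(dz)$, extended by zero. This map is a contraction with constant $\lambda/r$. Its fixed point solves (4). It satisfies $r\|V\|_\infty\le\lambda\|V\|_\infty+qM$, so $|V|\le M$.

To obtain (5), apply Itô's formula between the jumps of $Y$, up to time $S\wedge\tau$, and compensate the jumps. Then use (4) and the fact that $V(X_\tau)=0$.

Taking $u\equiv\bar u$ and $S\to\infty$ in (5) gives $V(x)\ge M(1-\mathbb Ee^{-q\tau})$. Hence $V\ge0$ and $V(x)\to M$ as $x\to\infty$. Since $V''$ is bounded, it follows that $V'(x)\to0$. ∎

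The next lemma is the heart of the paper.

**Lemma 8.** *Under (LC), $V$ is nondecreasing and concave on $[0,\infty)$.*

*Proof.* Put $p=V'$ on $[0,\infty)$ and $p=0$ on $(-\infty,0)$.

**Step 1: the equation at a critical point of $p$.** Let $x>0$ and $p'(x)=0$. Since $F$ is Lipschitz, $F\circ p$ has derivative $0$ at $x$. The function $V$ is Lipschitz and is differentiable away from $0$, and $\Pi(\{-x\})=0$ by (LC). So the integral in (4) can be differentiated at $x$ by dominated convergence. It follows from (4) that $p''(x)$ exists and
$$qp(x)=\tfrac{\sigma^2}2p''(x)+\int[p(x+z)-p(x)]\Pi(dz).\tag{7}$$

**Step 2: $p\ge0$.** We have $p(0)\ge0$, because $V\ge0=V(0)$. Also $p(\infty)=0$. If $p$ took a negative value, it would attain a negative global minimum at some $x>0$. The right side of (7) is nonnegative at such a point, a contradiction.

**Step 3: an extremal pair.** Suppose that $p$ is not nonincreasing on $[0,\infty)$. Since $p\ge0$ and $p(\infty)=0$, the difference $p(y)-p(x)$ attains a positive maximum over $0\le x\le y$. Fix a maximizing pair $x<y$. By maximality,
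$$p(s)\ge p(x)\quad(0\le s\le y),\qquad p(s)\le p(y)\quad(s\ge x),\tag{8}$$
$$p(y+z)-p(y)\le p(x+z)-p(x)\quad(z>0).\tag{9}$$

If $x=0$, then $p$ has a positive global maximum at $y$, which contradicts (7). So $x>0$. By (8), $x$ is a local minimum of $p$ and $y$ is a local maximum. Thus (7) holds at both points, and $p''(y)\le0\le p''(x)$.

For $s\in\{x,y\}$, write (7) as $qp(s)=A(s)+B(s)$, where
$$A(s)=\int_{z<0}[p(s+z)-p(s)]\Pi(dz),$$
$$B(s)=\tfrac{\sigma^2}2p''(s)+\int_{z>0}[p(s+z)-p(s)]\Pi(dz).$$
Put $\theta=T(y)/T(x)\in(0,1]$, with $\theta=1$ if $T\equiv0$.

**Step 4: diffusion and upward jumps.** By (8), $B(y)\le0$. By (9), $B(y)\le B(x)$. Therefore
$$B(y)\le\theta B(y)\le\theta B(x).$$

**Step 5: downward jumps.** We claim that $A(y)\le\theta A(x)$. This is trivial if $T\equiv0$. Otherwise the downward jump sizes have density $\nu=hT$, where $h=-(\log T)'_+$ is nonnegative and nonincreasing.

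For $0<s<x$, log-convexity gives $T(y-s)/T(x-s)\le T(y)/T(x)$. Together with $h(y-s)\le h(x-s)$, this yields
$$\nu(y-s)\le\theta\,\nu(x-s).\tag{10}$$
Now
$$\begin{aligned}A(y)&=\int_0^y[p(s)-p(y)]\nu(y-s)\,ds-p(y)T(y)\\
&\le\int_0^x[p(s)-p(x)]\nu(y-s)\,ds-p(x)T(y)\\
&\le\theta\Big(\int_0^x[p(s)-p(x)]\nu(x-s)\,ds-p(x)T(x)\Big)=\theta A(x).\end{aligned}$$
The first inequality drops the integral over $(x,y)$, which is nonpositive by (8), and uses $p(y)>p(x)$. The second uses (10) and the bound $p(s)\ge p(x)$ from (8).

Adding Steps 4 and 5 gives $qp(y)\le\theta qp(x)\le qp(x)$. This contradicts $p(y)>p(x)$. ∎

## 5. Proof of Theorem 1

Now let $Y$ be any Lévy process satisfying (LC).

**Step 1: approximation.** Let $N$ be the jump measure of $Y$ and $\tilde N$ its compensated version. Write
$$Y_t=\gamma t+\sigma B_t+\int_0^t\!\!\int_{|z|\le1}z\,\tilde N(ds,dz)+\int_0^t\!\!\int_{|z|>1}z\,N(ds,dz).$$
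Enlarge the space and the filtration by an independent Brownian motion $W$. Define $Y^n$ by adding $W_t/n$ and replacing the integrand $z$ in both integrals by
$$\kappa_n(z)=\operatorname{sgn}(z)(|z|-1/n)^+.$$
Then $Y^n$ has a Gaussian part and a finite Lévy measure. Its downward tail is $T(\cdot+1/n)$, so it satisfies (LC).

Since $|z-\kappa_n(z)|=|z|\wedge(1/n)$, Doob's inequality shows that $Y^n\to Y$ locally uniformly in probability. Pass to a subsequence along which this convergence is almost sure.

Let $V_n$ be the function given by Lemma 7 for $Y^n$. By Lemma 8, along a further subsequence $V_n$ converges on $(0,\infty)$ to a nondecreasing concave function $w$ with values in $[0,M]$. Set $w(0)=w(0+)$, and $w=0$ on $(-\infty,0)$. By monotonicity,
$$\limsup_nV_n(x_n)\le w(x)\quad\text{whenever }x_n\to x\in\mathbb R.\tag{11}$$

**Step 2: $v\le w$.** Fix $x\ge0$, a control $u$ with ruin time $\tau$, and $\eta>0$. The stopping times
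$$S_n=n\wedge\inf\{t:|Y^n_t-Y_t|>\eta/2\}$$
tend to infinity a.s. The process $x+\eta+Y^n_t-\int_0^tu_s\,ds$ is positive before $\tau\wedge S_n$. So (5) and $V_n\ge0$ give
$$V_n(x+\eta)\ge\mathbb E\int_0^{\tau\wedge S_n}e^{-qt}g(u_t)\,dt.$$
Letting $n\to\infty$ and then $\eta\downarrow0$ gives $w(x)\ge J(x,u)$.

**Step 3: convergence of nearly optimal strategies.** Define $\phi^*$ as in the theorem, with $w$ in place of $v$. Let $D$ be a countable dense subset of $(0,\infty)$ on which $w$ is differentiable. By concavity, $V_n'\to w'$ on $D$. A diagonal argument gives $\varepsilon_n\downarrow0$ such that, for each $x\in D$, we have $|V_n'(x)-w'(x)|\le\varepsilon_n$ for all large $n$. Put
$$\phi_n(x)=\psi(V_n'(x)-\varepsilon_n)\quad(x>0),\qquad\phi_n(x)=\underline u\quad(x\le0).$$
These functions are nondecreasing. Since $\psi$ is left-continuous, $\phi_n\to\phi^*$ on $D\cup(-\infty,0]$.

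Fix $x\ge0$ and choose $x_n\to x$ with $x_n>0$ and $V_n(x_n)\to w(x)$. For $x>0$ take $x_n=x$; for $x=0$ let $x_n\downarrow0$ slowly enough.

Let $(X^n,u^n)$ be the $\phi_n$-path driven by $x_n+Y^n$, with ruin time $\tau_n$. Let $(X^*,u^*)$ be the $\phi^*$-strategy from $x$, with ruin time $\tau$. Write
$$R^n_t=\int_0^te^{-qs}g(u^n_s)\,ds,\qquad R_t=\int_0^te^{-qs}g(u^*_s)\,ds.$$
By Lemma 5, almost surely $X^n\to X^*$ locally uniformly and $\limsup_n R^n_t\le R_t$ for all $t$.

By Lemma 6, $u^n_t=\psi(V_n'(X^n_t)-\varepsilon_n)$ for a.e. $t<\tau_n$. The definition of $\psi$ then bounds the term $d_t$ in (5) by $\varepsilon_n(\bar u-\underline u)$. For a bounded stopping time $S$, set
$$Z_n=R^n_{S\wedge\tau_n}+e^{-qS}V_n(X^n_S)\mathbf 1_{\{S<\tau_n\}}.$$
These variables are uniformly bounded. Hence (5) and Fatou's lemma give
$$w(x)\le\mathbb E\big[\limsup_nZ_n\big].\tag{12}$$

The times $\tau_n$ need not converge to $\tau$. We handle this in two cases.

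**Step 4: the case $w(0)>0$.** Take $S=t$ deterministic, with $t>0$ so small that $e^{-qt}w(0)\ge2Gt$. Let
$$E=\{X^*_s\ge0\text{ for all }s\le t\}.$$
Note that $Z_n\le Gt$ whenever $\tau_n\le t$.

On $E$ we have $\limsup_n Z_n\le R_t+e^{-qt}w(X^*_t)$. Along indices with $\tau_n>t$, this follows from (3) and (11). Along the other indices it follows from
$$Z_n\le Gt\le-Gt+e^{-qt}w(0)\le R_t+e^{-qt}w(X^*_t).$$
On $E^c$ we have $\tau\le t$, and $\tau_n\le t$ for all large $n$. So $\limsup_n Z_n\le Gt\le R_\tau+2Gt$ there. Thus (12) gives
$$w(x)\le\mathbb E\big[R_{t\wedge\tau}+e^{-qt}w(X^*_t)\mathbf 1_E\big]+2Gt\,\mathbb P(E^c).$$

By the Markov property, the bounded function $J^*(x)=J(x,u^*)$ satisfies
$$J^*(x)=\mathbb E\big[R_{t\wedge\tau}+e^{-qt}J^*(X^*_t)\mathbf 1_E\big].$$
Let $\Lambda=\sup_{x\ge0}(w-J^*)(x)$, which is finite and nonnegative. Subtracting the last two displays gives
$$w(x)-J^*(x)\le e^{-qt}\Lambda\,\mathbb P(E)+2Gt\,\mathbb P(E^c)\le\max(e^{-qt}\Lambda,\,2Gt).$$
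Taking the supremum over $x$ forces $\Lambda\le2Gt$. Since $t$ can be arbitrarily small, $\Lambda=0$. With Step 2, this gives $J^*=v=w$.

**Step 5: the case $w(0)=0$.** For $\eta>0$ let $S_\eta=\inf\{t:X^*_t<\eta\}$, and take $S=S_\eta\wedge k$ with $k\in\mathbb N$. Uniform convergence gives $\tau_n\ge S$ for all large $n$. Hence
$$\limsup_nZ_n\le R_S+e^{-qS}w(X^*_S)\le R_S+w(\eta)+e^{-qk}M.$$
Insert this in (12) and let $k\to\infty$ to get $w(x)\le\mathbb ER_{S_\eta}+w(\eta)$.

As $\eta\downarrow0$, the times $S_\eta$ increase to some $\zeta'\le\zeta$. Quasi-left-continuity of $Y$ gives $X^*_{\zeta'}=\lim X^*_{S_\eta}\le0$ a.s. on $\{\zeta'<\infty\}$. So $\zeta'=\zeta$ a.s., and
$$w(x)\le\mathbb ER_\zeta.\tag{13}$$

Let $\hat u$ equal $u^*$ before $\zeta$ and $\bar u$ afterwards. Its ruin time satisfies $\hat\tau\ge\zeta$. By Step 2,
$$w(x)\ge J(x,\hat u)=\mathbb ER_\zeta+g(\bar u)\,\mathbb E\int_\zeta^{\hat\tau}e^{-qt}dt.$$
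Since $g(\bar u)>0$, comparison with (13) shows that $\hat\tau=\zeta$ a.s. and $J(x,\hat u)=v(x)=w(x)$.

In both cases $v=w$. This proves the stated properties of $v$, together with (a) and (b).

**Step 6: part (c).** We use two standard facts [14, §§43 and 47]. Almost surely as $t\downarrow0$, we have $\liminf Y_t/t=-\infty$ in the case of unbounded variation, and $Y_t/t\to c$ in the case of bounded variation.

Suppose that $Y$ has unbounded variation, or bounded variation with $c<\underline u$. By the strong Markov property of $Y$, every controlled process is ruined as soon as it enters $(-\infty,0]$. So $v(0)=0$, and $u^*$ has the same payoff as $\hat u$.

If $Y$ has bounded variation and $c>\bar u$, the control $\bar u$ started from $0$ survives for a positive time. So $v(0)>0$, and (a) applies.

Finally, suppose that the normalized reward $g$ is nonnegative. In case (b) we then have $J(x,u^*)=\mathbb ER_\tau\ge\mathbb ER_\zeta=v(x)$. ∎

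## 6. Proof of Theorem 3

We no longer normalize $\rho$.

Suppose first that $\mathbb EY_1^+=\infty$, and take $b=1$. Every jump of size $z>1$ up to ruin triggers a payment of at least $z-1$. By the compensation formula, $J^\infty(x,L^1)=\infty$ unless $\tau=0$ a.s. In that exceptional case $x=0$ and $Y$ becomes negative immediately, so every strategy has payoff $\rho$. Either way, $L^1$ is optimal.

Now assume $\mathbb EY_1^+<\infty$. The Lévy–Itô decomposition gives $\mathbb E\sup_{s\le t}Y_s\le C(1+t)$. Hence
$$\Xi=x+q\int_0^\infty e^{-qt}\sup_{s\le t}Y_s\,dt$$
is integrable. We shall use the identity
$$\int_{[0,r]}e^{-qt}dL_t=q\int_0^\infty e^{-qt}L_{t\wedge r}\,dt,\qquad 0\le r\le\infty.\tag{14}$$
Let $v_n$ be the value function of Section 1 for $U=[0,n]$ and $g(u)=u$. The $v_n$ are concave by Theorem 1, and they increase to a limit $v_\infty$.

**Step 1: $J^\infty(x,L)\le v_\infty(x)$ for every $L$.** Let $\tau$ be the ruin time of $L$, and put
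$$A^n_t=\inf_{0\le s\le t}\{L_{s-}+n(t-s)\}.$$
This process is adapted, nondecreasing and $n$-Lipschitz, with $A^n_0=0$. Also $A^n_t\uparrow L_{t-}$ as $n\to\infty$.

Use the rate $dA^n_t/dt$ before $\tau$ and the rate $n$ afterwards. Ruin then occurs no earlier than $\tau$. Since $\rho\le0$, the terminal payoff is at least $\rho e^{-q\tau}$. By (14), the discounted dividends paid before $\tau$ converge to $\int_{[0,\tau)}e^{-qt}dL_t$.

Suppose that $\tau<\infty$ and $\Delta L_\tau>0$. The new surplus at time $\tau$ is then at least $\Delta L_\tau$. Fix $0<a<\Delta L_\tau$. By right-continuity of $Y$, for large $n$ the surplus stays positive on $[\tau,\tau+a/n]$, and the amount $a$ is paid during this interval.

So the lower limit of the pathwise payoffs is at least the pathwise payoff of $L$. Fatou's lemma completes the step.

**Step 2: the limiting threshold.** By Corollary 2 and Theorem 1(c), $v_n$ is attained for all $x$ by the $\phi$-strategy with $\phi=n\mathbf 1_{[b_n,\infty)}$, for some $b_n\in[0,\infty)$. Let $K^n$ be its cumulative dividends, $X^n=x+Y-K^n$ its surplus, and $\tau_n$ its ruin time.

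For a.e. $s\le t$ at which $dK^n_s/ds>0$, we have $X^n_s\ge b_n$, and hence $K^n_s\le x+Y_s-b_n\le L^{b_n}_t$. Therefore
$$K^n_t\le L^{b_n}_t.\tag{15}$$
By (14), the pathwise payoffs are at most $q\int_0^\infty e^{-qt}L^{b_n}_t\,dt\le\Xi$.

If $b_n\to\infty$ along a subsequence, dominated convergence gives $v_\infty\le0$ everywhere. But Step 1 with $L\equiv x$ gives $v_\infty(x)\ge x+\rho$. So $(b_n)$ is bounded. Pass to a subsequence with $b_n\to b$; the limit $b$ does not depend on $x$.

**Step 3: $v_\infty(x)\le J^\infty(x,L^b)$.** Fix a path, times $s<t$, and $\eta>0$. Choose $s'\in(s,t)$ such that $Y\ge Y_s-\eta$ on $[s,s']$. If $K^n_t<x+Y_s-\eta-b_n$, then $X^n>b_n$ on $[s,s']$, so $K^n_t\ge n(s'-s)$. These two bounds on $K^n_t$ are incompatible for large $n$. It follows that $\liminf_nK^n_t\ge L^b_{t-}$. With (15), we get $K^n_t\to L^b_t$ at every continuity point $t>0$ of $L^b$.

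Let $\tau^b$ be the ruin time under $L^b$. Suppose $\tau^b<\infty$, and let $r>\tau^b$. By right-continuity, $x+Y_t-L^b_t<0$ at some continuity point $t\in(0,r)$ of $L^b$. Hence $\tau_n\le r$ for all large $n$.

By (14), (15) and $\rho\le0$, the upper limit of the pathwise payoffs is at most
$$\int_{[0,r]}e^{-qt}dL^b_t+\rho e^{-qr}.$$
Let $r\downarrow\tau^b$. If $\tau^b=\infty$, the same bound holds directly with $r=\infty$. Fatou's lemma, with the upper bound $\Xi$, now gives $v_\infty(x)\le J^\infty(x,L^b)$.

By Steps 1 and 3, $L^b$ is optimal. Its value is the finite concave function $v_\infty$. ∎

## 7. Proof of Theorem 4

Put $\alpha=1/(1+q)$ and $m=\sum_{k\ge1}\alpha^kf^{*k}$. The function $m$ is bounded and continuous on $[0,\infty)$, with $m(0)=\alpha f(0)$ and $m=\alpha f+\alpha f*m$. If $m$ were nonincreasing, we would have
$$\alpha f(z)\le m(z)\big(1-\alpha(1-T(z))\big)\le\alpha f(0)\big(1-\alpha+\alpha T(z)\big).$$
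This fails at $z_0$ when $q$ is small. Fix such a $q$, and points $0<x_1<x_2$ with $m(x_1)<m(x_2)$.

Let $\tau_0=\inf\{t:S_t>x\}$ and $w(x)=\rho\,\mathbb Ee^{-q\tau_0}$, so that $w=\rho$ on $(-\infty,0)$. Conditioning on the number of jumps gives, for $x\ge0$,
$$\mathbb Ee^{-q\tau_0}=1-q\int_0^\infty e^{-qt}\,\mathbb P(S_t\le x)\,dt=1-(1-\alpha)\Big(1+\int_0^xm(z)\,dz\Big).$$
Thus $w'=-\rho(1-\alpha)m$ on $[0,\infty)$. Choose $\rho<0$ so that
$$w'(x_1)<1<w'(x_2).$$

Conditioning on the first jump gives $(1+q)w(x)=\int w(x-z)f(z)\,dz$ for $x\ge0$. Every controlled process has drift in $[\varepsilon,3\varepsilon]$, so it can be ruined only by a jump. Dynkin's formula therefore gives
$$J(x,u)=w(x)+\varepsilon\,\mathbb E\int_0^\tau e^{-qt}\,\Phi(X_t,u_t/\varepsilon)\,dt,$$
where $\Phi(y,a)=\min(a,\beta a)+(2-a)w'(y)$ for $a\in[-1,1]$.

We have $0\le X_t-(x-S_t)\le3\varepsilon t$. On the event $\{x-S_{\tau_0}+3\varepsilon\tau_0<0\}$, every control has $\tau=\tau_0$. The probability of this event tends to $1$ as $\varepsilon\downarrow0$. Since $w'$ is bounded and continuous,
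$$\frac{J(x,u)-w(x)}\varepsilon=\mathbb E\int_0^{\tau_0}e^{-qt}\,\Phi(x-S_t,u_t/\varepsilon)\,dt+o(1),\tag{16}$$
uniformly over controls and over $x\in\{x_1,x_2\}$. The expectation in (16) is maximized by the control that maximizes $\Phi(x-S_t,\cdot)$ at each time.

Let $\phi$ be nondecreasing, and put $\bar x=(x_1+x_2)/2$. Take $\varepsilon$ so small that $x_1+3\varepsilon<\bar x$. Consider the event that $S$ has no jump in $[0,1]$, which has probability $e^{-1}$.

* If $\phi(\bar x)\le\varepsilon/2$, start at $x_1$. On this event, $u_t/\varepsilon\le1/2$ for a.e. $t\le1$. So $\Phi(x_1,u_t/\varepsilon)$ is below $\Phi(x_1,1)$ by at least $(1-w'(x_1))/2$.
* If $\phi(\bar x)>\varepsilon/2$, start at $x_2$. On this event, $u_t/\varepsilon\ge1/2$ for a.e. $t\le1$. So $\Phi(x_2,u_t/\varepsilon)$ is below $\Phi(x_2,0)$ by at least $(w'(x_2)-1)/2$.

In either case, the expectation in (16) falls short of its maximum by at least a positive constant that depends on neither $\varepsilon$ nor $\phi$. For small $\varepsilon$, every $\phi$-strategy is therefore suboptimal at $x_1$ or at $x_2$. ∎
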